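\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ntr}{\overline{\mathrm{Tr}}\,}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\Cs}{C_{\mathrm{sum}}}
\newcommand{\Rw}{R_{\mathrm{WZ}}}
\newcommand{\Lag}{\mathcal{L}}

\begin{document}

\title{Sum Capacity of the Uplink Cloud Radio Access Network\\ Beyond the One-Bit Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits the uplink cloud radio access network (C-RAN) with $L$ users, $L$ base-stations (BSs) and a sum backhaul constraint. Zhou and Yu showed that Wyner-Ziv compression, with quantization noise proportional to the background noise, comes within one bit per BS of the cut-set bound. We prove new outer bounds that hold for all codes, including those in which the BSs know the codebooks, and use them to show that interference makes this scheme asymptotically optimal. Under i.i.d.\ Rayleigh scattering with any fixed transmit power, its gap to the sum capacity per BS tends to zero as $L$ grows, uniformly in the backhaul capacity. For large Fourier or Hadamard channels, the capacity per BS is determined at every signal-to-noise ratio (SNR). For a fixed number of BSs, one weak interferer per BS suffices when the backhaul is large enough. Together with a lattice scheme, this gives the high-SNR sum capacity of the weakly coupled soft-handoff model to within a vanishing additive term. It follows that for every $L\ge2$ the largest gap between the cut-set bound and the sum capacity is exactly $L$ bits. The proofs rest on Courtade's strong entropy power inequality and on a central limit theorem whose error does not depend on the block length.
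\end{abstract}

\section{Introduction}

In the uplink of a cloud radio access network (C-RAN), base-stations (BSs) describe their received signals to a central processor (CP) over backhaul links of limited capacity, and the CP decodes all user messages. Zhou and Yu \cite{ZY} analyzed a simple scheme for this network, called VMAC-WZ, in which the BSs apply Wyner-Ziv compression and the CP treats the quantized signals as the output of a virtual multiple-access channel. Their main theorem states that, under a sum backhaul constraint, this scheme is within one bit per BS of the sum capacity.

That theorem compares the scheme with the cut-set bound, so it does not say whether the missing bit is lost by the scheme or by the bound. Without interference the scheme is at fault, because each BS could decode its own user and remove the noise. This paper shows that in two natural interference regimes the bound is at fault, and almost none of the missing bit can be recovered by any code.

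\subsection{Related Work}

Compress-and-forward for this network goes back to \cite{SSSK,SSPS}. The constant-gap result of \cite{ZY} was extended to multiple antennas and to individual backhaul constraints in \cite{ZXYC}. Ganguly, Hong and Kim \cite{GHK} reduced the gap when there are more than twice as many BSs as users. With equal numbers of users and BSs, their gap is still one bit per BS. Constant-gap results for the soft-handoff model appear in \cite{LZY}. All of these gaps are measured against the cut-set bound.

Aguerri, Zaidi, Caire and Shamai \cite{AZCS} proved that compress-and-forward is optimal when the BSs do not know the codebooks. This assumption excludes decoding at the BSs and compute-and-forward \cite{NG,NSGS}, both of which can do strictly better. We make no such assumption.

Wu and \"Ozg\"ur \cite{WO} showed that the cut-set bound can exceed the capacity of a real Gaussian relay channel by $0.0535$ bit. By the argument of \cite{CO}, a gap linear in the network size is then unavoidable for general relay networks. Stronger converses for one source and one or two relays are given in \cite{WBO,EGN,WOPS,GLL}. To our knowledge, no earlier converse matches the constant in \cite{ZY}.

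Our proofs borrow several ideas. The bound at a single BS is Courtade's strong entropy power inequality \cite{Cou}. The use of a noisy auxiliary observation to decouple encoders is due to Ozarow \cite{Oza}. Conditioning on a weak Gaussian observation to regularize a high-dimensional law is Eldan's stochastic localization \cite{Eld,EM}, which was applied to central limit theorems in \cite{EMZ}. Conditional entropic central limit theorems in fixed dimension appear in \cite{MYYZ}. The version needed here must hold for arbitrary codebooks of unbounded length, and we prove it by a Stein-type argument.

\subsection{Main Contributions}

First, Theorem~\ref{thm:main} bounds the gap between VMAC-WZ and the true sum capacity for every channel and every backhaul capacity. The bound per BS vanishes when each BS hears many users and most singular values of the channel are large. For i.i.d.\ Rayleigh scattering at any fixed power, it improves one bit per BS to $O(L^{-1/18})$. For orthogonal channels with small entries, Theorem~\ref{thm:orth} removes the condition on the singular values.

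Second, Theorem~\ref{thm:weak} gives a vanishing gap for fixed $L\geq2$ when each BS has one interferer that is well above the noise and well below the useful signal, provided that the backhaul is large enough. Theorem~\ref{thm:sh} determines the asymptotic sum capacity of the soft-handoff model on both sides of this backhaul threshold.

Finally, Theorem~\ref{thm:sharp} shows that, as a gap to the cut-set bound, the constant of \cite{ZY} is optimal for every $L\ge2$ over all coding schemes. An improvement of \cite{ZY} therefore requires a new outer bound. For VMAC-WZ it must also depend on the channel, as the interference-free case shows.

\subsection{Paper Organization and Notation}

Section~\ref{sec:pre} gives the model and the basic inequalities. Section~\ref{sec:rich} treats rich scattering, and Section~\ref{sec:weak} treats weak interference. Section~\ref{sec:con} concludes. The longer proofs are in the appendices.

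Logarithms are natural, so one bit equals $\log 2$. We write $|\cdot|$ for the determinant of a matrix and $\ntr$ for the trace divided by the dimension. Scalar functions act on symmetric matrices through their eigenvalues.

\section{Preliminaries}\label{sec:pre}

\subsection{System Model}

There are $L$ users and $L$ BSs, each with one antenna. After scaling by the transmit powers and the noise levels, BS $l$ receives, over $n$ channel uses,
\[
Y_l=S_l+Z_l,\qquad S_l=\sum_{k=1}^L g_{lk}X_k ,
\]
where the $Z_l\sim\mathcal{CN}(0,\Id_n)$ are independent. The codeword $X_k\in\mathbb C^n$ of user $k$ satisfies $\|X_k\|^2\le n$, and the messages are independent and uniform. BS $l$ sends to the CP an arbitrary function $M_l$ of $Y_l$ with at most $e^{nC_l}$ values. The rates $C_l$ may be chosen freely subject to $\sum_lC_l\le C$, where $C>0$. Every terminal knows the codebooks and the matrix $\G=(g_{lk})$.

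Let $\Cs=\Cs(C)$ be the supremum of the sum rates achievable with vanishing error probability. Let $\Gamma=\G\G^H$, with eigenvalues $s_1,\dots,s_L$ and smallest eigenvalue $s_{\min}$. The cut-set bound used in \cite{ZY} is
\[
\Cs\le\bar C=\min\{C,\ \log|\Id+\Gamma|\}.
\]

\subsection{The VMAC-WZ Scheme}

Let every quantization noise level be $\alpha$ times the background noise level, where $\alpha>0$ is the unique solution of
\[
\log|\Gamma+(1+\alpha)\Id|-L\log\alpha=C.
\]
By \cite[Proposition 1]{ZY}, the sum rate
\begin{equation}\label{eq:rwz}
\Rw=\log|\Gamma+(1+\alpha)\Id|-L\log(1+\alpha)=C-L\log(1+1/\alpha)
\end{equation}
is achievable. Comparing with the two terms of $\bar C$ gives the theorem of \cite{ZY}:
\begin{equation}\label{eq:zy}
\bar C-\Rw\le L\min\{\log(1+\alpha),\ \log(1+1/\alpha)\}\le L\log2 .
\end{equation}
For $\lambda>0$, put $\beta_\lambda=(1+\lambda)^{1+\lambda}/\lambda^\lambda$, so that $\beta_\lambda\le e(1+\lambda)$. Then \eqref{eq:rwz} implies
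\begin{equation}\label{eq:wzlag}
(1+\alpha)\Rw\ge\alpha C+\log|\Id+\Gamma|-L\log\beta_\alpha .
\end{equation}

\subsection{Inequalities for Arbitrary Codes}

Fix a code of length $n$. We identify $\mathbb C^n$ with $\mathbb R^d$, $d=2n$, scaled so that $Z_l\sim\mathcal N(0,\Id_d)$ and $\|X_k\|^2\le d$. \emph{All entropies and mutual informations are divided by $n$.} Differential entropies are also shifted so that $\mathcal N(0,\Sigma)$ has entropy $\ntr\log\Sigma$. A symbol without a subscript, such as $X$ or $M$, denotes the whole $L$-tuple. Define
\[
\Lag_\lambda=I(X;M)-\lambda\sum_l I(Y_l;M_l|S_l).
\]

\begin{lemma}\label{lem:lag}
If $\Lag_\lambda\le B$ for every code, then $(1+\lambda)\Cs\le\lambda C+B$.
\end{lemma}
\begin{IEEEproof}
Given $X$, the $M_l$ are independent, and $H(M_l|X)=I(Y_l;M_l|S_l)$. Hence $C\ge H(M)=I(X;M)+\sum_lI(Y_l;M_l|S_l)$, which gives $(1+\lambda)I(X;M)\le\lambda C+\Lag_\lambda$. Now apply Fano's inequality.
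\end{IEEEproof}

Let $W$ be side information generated from $X$ independently of the channel noise. For any $V$ generated from $Y_l$ with $I(Y_l;V)<\infty$, define
\[
\Psi_l(V)=I(S_l;V|W)-\lambda I(Y_l;V|S_l).
\]
We use the following form of \cite[Theorem 2]{Cou}. If $N$ is Gaussian and independent of $(A,W)$, and $A\to A+N\to V$ is a Markov chain given $W$, then
\begin{equation}\label{eq:cou}
e^{h(A+N|W)-I(A;V|W)}\ge e^{h(A|W)-I(A+N;V|W)}+e^{h(N)} .
\end{equation}

\begin{lemma}\label{lem:one}
Let $0\prec\Theta\prec\Id_d$. Write $Z_l=Z'+Z''$, where $Z'$ and $Z''$ are independent Gaussian vectors with covariances $\Theta$ and $\Id-\Theta$, and put $Y_l'=S_l+Z'$. Then
\[
\Psi_l(V)\le(1+\lambda)h(Y_l|W)-\lambda h(Y_l'|W)-\ntr\log(\Id-\Theta)-\log\beta_\lambda .
\]
\end{lemma}
\begin{IEEEproof}
The chain rule and data processing give $\Psi_l(V)\le(1+\lambda)I(Y_l';V|W)-\lambda I(Y_l;V|W)$. Apply \eqref{eq:cou} with $A=Y_l'$ and $N=Z''$. Bound its right side by the weighted arithmetic-geometric mean inequality $(a+b)^{1+\lambda}\ge\beta_\lambda a^\lambda b$, and take logarithms.
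\end{IEEEproof}

To combine the bounds for different BSs, fix $u\in(0,1)$. Let $U_l$ be $Y_l$ plus independent white Gaussian noise of variance $1/u-1$, so that its total noise variance is $1/u$.

\begin{lemma}\label{lem:dec}
Every code satisfies
\begin{align}
\Lag_\lambda&\le I(X;W)+\sum_l\Psi_l(M_l),\label{eq:dec1}\\
\Lag_\lambda&\le I(X;W,U)+L\log\frac1u+\lambda L\log\frac1{1-u}
+\sum_l\big[\Psi_l(M_l,U_l)-h(U_l|W)\big].\label{eq:dec2}
\end{align}
\end{lemma}
\begin{IEEEproof}
The pairs $(M_l,U_l)$ are independent given $(X,W)$, and the law of the $l$th pair depends only on $S_l$. Subadditivity of entropy therefore gives $I(X;M|W)\le\sum_lI(S_l;M_l|W)$, which proves \eqref{eq:dec1}. In the same way,
\[
I(X;M|W,U)\le\sum_lI(S_l;M_l|W,U_l)
=\sum_l\Big[I(S_l;M_l,U_l|W)-h(U_l|W)+\log\frac1u\Big].
\]
Moreover,
\[
I(Y_l;M_l,U_l|S_l)-I(Y_l;M_l|S_l)\le h(U_l|S_l)-h(U_l|Y_l)=\log\frac1{1-u}.
\]
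Together with $I(X;M)\le I(X;W,U)+I(X;M|W,U)$, these give \eqref{eq:dec2}.
\end{IEEEproof}

When side information is used, it has the form $W_k=t_kX_k+\sqrt{t_k}\,N_k$ with independent standard Gaussian $N_k$. The errors $X_k-W_k/(1+t_k)$ are independent and have mean square at most $d/(1+t_k)$. The maximum-entropy property of the Gaussian law thus gives
\begin{equation}\label{eq:genie}
I(X_k;W_k)\le\log(1+t_k),\qquad
I(X;U|W)\le\log\Big|\Id+u\,\G\,\mathrm{diag}\Big(\frac1{1+t_k}\Big)\G^H\Big| .
\end{equation}

\section{Sum Capacity Under Rich Scattering}\label{sec:rich}

\subsection{A Central Limit Theorem for Codebooks}

One expects a sum of many codewords to look Gaussian to a BS. The usual central limit theorems do not show this, because $n$ tends to infinity with $L$ fixed. The statement is in fact false for low-rate codes, since the BS can decode them. It becomes true after each codeword is partly revealed.

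Define
\[
p_l=\sum_k|g_{lk}|^2,\qquad \mu_l=\Big(\sum_k|g_{lk}|^4\Big)^{1/2},\qquad
\nu=\Big(\frac1L\sum_lp_l\mu_l\Big)^{1/2}.
\]
Take $W_k=tX_k+\sqrt t\,N_k$ for all $k$, let $\Sigma_l(t)=\E\,\mathrm{Cov}(S_l|W)$, and put
\[
D_l(t,v)=\ntr\log(\Sigma_l(t)+v\Id)-h(S_l+\sqrt v\,Z_l\,|\,W).
\]
This is the normalized conditional relative entropy of $S_l+\sqrt vZ_l$ with respect to $\mathcal N(\E[S_l|W],\Sigma_l(t)+v\Id)$.

\begin{lemma}\label{lem:clt}
For every code, every block length and all $T,u>0$,
\[
\frac1T\int_T^{2T}D_l(t,u)\,dt\le\frac{3p_l\mu_l}{2T^2u^2}.
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:clt}.
\end{IEEEproof}

\subsection{Sum Capacity to Within a Vanishing Gap}

\begin{thm}\label{thm:main}
For every channel $\G$, every backhaul capacity $C$ and every $u\in(0,1)$,
\begin{equation}\label{eq:main}
\Cs-\Rw\le\min\bigg\{L\log2,\ \ 4uL+\sum_{i=1}^L\log\Big(1+\frac{u^{-1}+2\nu u^{-5/2}}{1+s_i}\Big)\bigg\}.
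\end{equation}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

If no link carries more than a fraction $\varepsilon$ of the power received at its BS, then $\nu\le\varepsilon^{1/4}\max_lp_l$. The gap per BS therefore vanishes, for example, when $\varepsilon\to0$ and the eigenvalues are large and comparable to the received powers. Some condition of this kind is needed. For $\G=\sqrt P\,\Id$, decoding at the BSs achieves $\bar C$, and at $\alpha=1$ the gap of VMAC-WZ tends to $L\log2$ as $P\to\infty$.

\begin{cor}\label{cor:ray}
Let the $g_{lk}$ be i.i.d.\ $\mathcal{CN}(0,P)$, drawn once and known to all terminals. Then, with an absolute implied constant,
\[
\frac1L\,\E\sup_{C>0}\,(\Cs-\Rw)=O\big(L^{-1/18}+(LP)^{-1/3}\big).
\]
\end{cor}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

Thus VMAC-WZ attains the capacity per BS of a large network at any fixed power, and even when $P\to0$ as long as $LP\to\infty$. The result is asymptotic, and we have not optimized the exponents.

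\subsection{Orthogonal Channels at All SNRs}

When $\Gamma=P\,\Id$, equation \eqref{eq:rwz} reads $\Rw=L\,R(P,C/L)$, where
\[
R(P,c)=\log\frac{1+P}{1+Pe^{-c}} .
\]
Let $\bar R$ be the upper concave envelope of $R$ on $[0,\infty)^2$. The sum rate $L\bar R(P,C/L)$ is achievable by time-sharing VMAC-WZ over different powers and backhaul rates.

\begin{thm}\label{thm:orth}
Suppose that $\Gamma=P\,\Id$ and $|g_{lk}|^2\le\varepsilon P$ for all $l,k$. Then for all $P>0$ and $C>0$,
\[
0\le\frac{\Cs}{L}-\bar R\Big(P,\frac CL\Big)\le6\,\varepsilon^{1/18}.
\]
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

Fourier and Hadamard matrices have $\varepsilon=1/L$. Their limiting capacity per BS is therefore $\bar R$, at every SNR and every backhaul capacity.

\section{Sum Capacity Under Weak Interference}\label{sec:weak}

\subsection{One Interferer per Base-Station}

A different mechanism applies in small networks. A BS can remove noise only if the interference it receives is also structured at the noise level. If the interfering link is weak, this forces a coarse structure on the interferer's codebook, which costs that user rate. The next theorem shows that this cost cancels the benefit when $\alpha\le1$.

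Let $\pi$ be any permutation of the users, and suppose that $0<Q_-\le|g_{l,\pi(l)}|^2\le Q_+$ for all $l$. The other entries of $\G$ are arbitrary. Define
\[
\omega=\log\Big(1+\frac1{Q_-}\Big)+4\log\bigg(1+\Big(\frac{1+Q_+}{1+s_{\min}}\Big)^{1/3}\bigg).
\]

\begin{thm}\label{thm:weak}
For every $C$ and every $\lambda\in(0,1]$,
\begin{equation}\label{eq:weak}
\Cs\le\frac{\lambda C+\log|\Id+\Gamma|-L\log\beta_\lambda}{1+\lambda}+L\omega .
\end{equation}
In particular, if $\alpha\le1$, that is, if $C\ge\log|2\Id+\Gamma|$, then $\Cs-\Rw\le L\omega$.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:weak}.
\end{IEEEproof}

The gap $\omega$ tends to zero when $1\ll Q_-\le Q_+\ll s_{\min}$.

\subsection{Sum Capacity of the Soft-Handoff Model}

The circular soft-handoff model \cite{SSPS} has $L\ge2$ and
\begin{equation}\label{eq:sh}
Y_l=\sqrt P\,X_l+\sqrt Q\,X_{l+1}+Z_l,
\end{equation}
with indices modulo $L$ and $Q<P$. Here $|\sqrt{s_i}-\sqrt P|\le\sqrt Q$ for all $i$, and Theorem~\ref{thm:weak} applies with $Q_-=Q_+=Q$. For example, $\omega$ is below $0.42$ bit at $(P,Q)=(50,10)$ dB and below $0.08$ bit at $(80,20)$ dB.

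For smaller backhaul, a form of compute-and-forward \cite{NG,NSGS} outperforms VMAC-WZ.

\begin{prop}\label{prop:lat}
In the model \eqref{eq:sh}, suppose that $P>4$ and $Q\le P/16$. Then $\Cs(C)=C$ for all $C\le L\log(P/4)$.
\end{prop}
\begin{IEEEproof}
See Appendix~\ref{app:lat}.
\end{IEEEproof}

\begin{thm}\label{thm:sh}
Fix $L\ge2$ and $c\in\mathbb R$. In the model \eqref{eq:sh}, let $Q\to\infty$ and $Q/P\to0$, with $C=L(\log P+c)$. Then
\[
\frac{\Cs}L-\log P\ \longrightarrow\
\begin{cases}
c,& c\le-\log4,\\
c/2-\log2,&-\log4\le c\le0,\\
-\log(1+e^{-c}),&c\ge0 .
\end{cases}
\]
\end{thm}
\begin{IEEEproof}
In this limit $\omega\to0$, $s_i/P\to1$ and $\alpha\to e^{-c}$. The first line is Proposition~\ref{prop:lat}. By \eqref{eq:rwz}, VMAC-WZ achieves the third line, and \eqref{eq:weak} with $\lambda=e^{-c}$ is the matching converse. Time-sharing between $c=-\log4$ and $c=0$ achieves the second line. Its converse is \eqref{eq:weak} with $\lambda=1$, since $\beta_1=4$.
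\end{IEEEproof}

For $c<0$ the limit strictly exceeds the VMAC-WZ value $-\log(1+e^{-c})$. Hence the threshold $\alpha\le1$ in Theorem~\ref{thm:weak} cannot be raised.

\subsection{Optimality of the One-Bit Constant}

\begin{thm}\label{thm:sharp}
For every $L\ge2$,
\[
\sup_{\G,\,C}\ (\bar C-\Cs)=L\log2 .
\]
\end{thm}
\begin{IEEEproof}
The upper bound is \eqref{eq:zy}. For the lower bound, take $c=0$ in Theorem~\ref{thm:sh}. Then $\bar C/L-\log P\to0$, whereas $\Cs/L-\log P\to-\log2$.
\end{IEEEproof}

For $L=1$ the supremum is zero, because the BS can decode.

The same channels show that one bit per BS is also optimal under individual backhaul constraints, with the full cut-set region in place of $\bar C$. To see this, let every user rate and every backhaul capacity equal $r=\log(1+s_{\min})$. A submatrix of $\G$ obtained by keeping $a$ columns and deleting $b$ rows has at least $a-b$ squared singular values that are no smaller than $s_{\min}$. Hence every cut-set constraint holds. Yet \eqref{eq:weak} with $\lambda=1$ bounds the sum capacity by $L(r-\log2)+o(1)$.

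\subsection{Single-User Compression}

The improvements carry over to the scheme VMAC-SU of \cite{ZY}, which compresses without binning. Let $R_{\mathrm{SU}}$ be its sum rate when the quantization noise is proportional to the background noise. Suppose, as in \cite[Theorem 3]{ZY}, that each diagonal entry of the received covariance matrix is at least $\kappa>1$ times the sum of the absolute values of the other entries in its row.

It is shown in \cite[Appendix B]{ZY} that, for the same quantizers, Wyner-Ziv coding then saves at most $L\log\frac\kappa{\kappa-1}$ of backhaul. Thus $R_{\mathrm{SU}}(C)=\Rw(C')$ for some $C'$ with $0\le C-C'\le L\log\frac{\kappa}{\kappa-1}$. By \eqref{eq:rwz}, $C-\Rw(C)$ increases with $C$, so
\[
\Cs-R_{\mathrm{SU}}\le(\Cs-\Rw)+L\log\frac\kappa{\kappa-1}.
\]
The one-bit term in \cite[Theorem 3]{ZY} can therefore be replaced by the bounds of Theorems~\ref{thm:main} and~\ref{thm:weak}.

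\section{Conclusion}\label{sec:con}

The cut-set bound for the uplink C-RAN can be loose by a full bit per BS in every network with at least two BSs. Under rich scattering, and under weak interference with enough backhaul, VMAC-WZ is asymptotically optimal even among schemes whose BSs use the codebooks.

Some cases remain open. We have not determined the capacity per BS of non-orthogonal channels whose total received SNR stays bounded, such as the Rayleigh model with $LP$ fixed. The best rate of convergence in Corollary~\ref{cor:ray} is also unknown, as is the optimal constant when BSs outnumber users.

\appendices

\section{Proof of Lemma~\ref{lem:clt}}\label{app:clt}

Drop the index $l$ and assume $\mu>0$. Multiplication by a complex phase is an orthogonal map of $\mathbb R^d$. After applying it to both $X_k$ and $W_k$, we may assume that $S=\sum_kg_kX_k$ with $g_k\ge0$. In this appendix, $\|\cdot\|_2$ is the $L^2$ norm, with the Frobenius norm used for matrices.

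Let $m_k(t)=\E\,\Tr\,\mathrm{Cov}(X_k|W_k)$. We use two standard facts (see \cite{PP,Eld}):
\begin{equation}\label{eq:mmse}
m_k(t)\le d/t,\qquad m_k'(t)=-\E\,\Tr\big[\mathrm{Cov}(X_k|W_k)^2\big].
\end{equation}

\emph{Step 1: Reduction to the score.} Fix $t,v>0$, and put $\delta=\mu/v$, $\Sigma=\Sigma(t)$ and $\Sigma'=\Sigma(t+\delta)$. Let
\[
Y=S+\sqrt vZ,\qquad \tilde Y=Y-\E[S|W],\qquad \rho=\E[Z|Y,W]/\sqrt v .
\]
Then $-\rho$ is the conditional score of $Y$ given $W$. De Bruijn's identity gives
\[
-d\,\frac{\partial D}{\partial v}=\|\rho\|_2^2-\Tr(\Sigma+v\Id)^{-1}.
\]
Since $\E\rho\tilde Y^T=\Id$ and $\E\tilde Y\tilde Y^T=\Sigma+v\Id$, the right side equals $\min_B\|B\tilde Y-\rho\|_2^2$, where $B$ ranges over deterministic matrices. Choosing $B=(\Sigma'+v\Id)^{-1}$ yields
\begin{equation}\label{eq:score}
-\frac{\partial D}{\partial v}\le\frac{\|f\|_2^2}{d\,v^2},\qquad
f=f(Y,W)=\tilde Y-(\Sigma'+v\Id)\rho .
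\end{equation}

For fixed $(X,W)$, expand $f$ in Hermite polynomials of $Z$:
\[
f=f_0+f_1Z+f_2(Z).
\]
Here the vector $f_0$, the matrix $f_1$ and the function $f_2$ depend on $(X,W)$, and $f_2$ contains the terms of degree at least two. Thus $\|f\|_2^2=\|f_0\|_2^2+\|f_1\|_2^2+\|f_2\|_2^2$.

Let $a_k=\E[X_k|W_k]$. Because $f$ is a function of $(Y,W)$, we may replace $\rho$ by $Z/\sqrt v$ in an inner product with $f$. This gives
\begin{equation}\label{eq:fnorm}
\|f\|_2^2=\sum_kg_k\E\langle X_k-a_k,f_0\rangle-v^{-1/2}\,\E\langle\Sigma',f_1\rangle .
\end{equation}

\emph{Step 2: An approximate Stein identity.} Let $\xi_k$ be new independent standard Gaussian vectors, and put $V_k=X_k+\xi_k/\sqrt\delta$. Define
\[
a_k'=\E[X_k|W_k,V_k],\qquad A_k=\mathrm{Cov}(X_k|W_k,V_k),\qquad \Delta_k=a_k'-a_k .
\]
The statistic $W_k+\delta V_k$ is sufficient for $X_k$, and it is an observation of the same form as $W_k$ with parameter $t+\delta$. Hence
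\[
\sum_kg_k^2\,\E A_k=\Sigma',\qquad \|\Delta_k\|_2^2=m_k(t)-m_k(t+\delta).
\]
Differentiating the posterior mean shows that the Jacobian of $\Delta_k$ with respect to $\xi_k$ is $\sqrt\delta A_k$.

Put $\theta_k=g_k/\sqrt\mu\le1$, and consider
\[
Y^{(k)}=S+\sqrt v\Big(\theta_k\xi_k+\sqrt{1-\theta_k^2}\,Z\Big)
=g_kV_k+\sum_{j\ne k}g_jX_j+\sqrt{v(1-\theta_k^2)}\,Z .
\]
The pair $(Y^{(k)},W)$ is a function of $(W_k,V_k)$ and of variables independent of $(X_k,W_k,V_k)$. Therefore
\begin{equation}\label{eq:orthog}
\E\langle X_k-a_k-\Delta_k,\ f(Y^{(k)},W)\rangle=0 .
\end{equation}
By Mehler's formula, averaging over $Z$ multiplies the Hermite terms of degree $j$ by $\theta_k^j$. That is,
\[
\E[f(Y^{(k)},W)\,|\,X,W,\xi_k]=f_0+\theta_kf_1\xi_k+R_k,
\]
where $\E[R_k|X,W]=0$ and $\|R_k\|_2\le\theta_k^2\|f_2\|_2$. Gaussian integration by parts gives $\E\langle\Delta_k,f_1\xi_k\rangle=\sqrt\delta\,\E\langle A_k,f_1\rangle$. Since $\theta_k\sqrt\delta=g_k/\sqrt v$, equation \eqref{eq:orthog} becomes
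\[
\E\langle X_k-a_k,f_0\rangle=\E\langle\Delta_k,f_0\rangle+g_kv^{-1/2}\,\E\langle A_k,f_1\rangle+\E\langle\Delta_k,R_k\rangle .
\]
Substituting into \eqref{eq:fnorm}, we obtain
\begin{equation}\label{eq:three}
\|f\|_2^2=\E\Big\langle\sum_kg_k\Delta_k,f_0\Big\rangle
+v^{-1/2}\,\E\Big\langle\sum_kg_k^2(A_k-\E A_k),f_1\Big\rangle
+\sum_kg_k\E\langle\Delta_k,R_k\rangle .
\end{equation}

\emph{Step 3: Averaging.} Put
\[
a^2=\sum_kg_k^2\|\Delta_k\|_2^2,\qquad b^2=\frac1v\sum_kg_k^4\|A_k\|_2^2 .
\]
The $\Delta_k$ are independent and centered, and so are the $A_k-\E A_k$. Hence the first two terms of \eqref{eq:three} are at most $a\|f_0\|_2$ and $b\|f_1\|_2$. Since $\sum_k\theta_k^4=1$, the Cauchy--Schwarz inequality bounds the third by $a\|f_2\|_2$. It follows that $\|f\|_2^2\le2a^2+b^2$.

By \eqref{eq:mmse},
\[
\int_T^{2T}\!\|\Delta_k\|_2^2\,dt\le\int_T^{T+\delta}\!m_k(t)\,dt\le\frac{\delta d}T,\qquad
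\int_T^{2T}\!\|A_k\|_2^2\,dt\le m_k(T+\delta)\le\frac dT .
\]
Using $\delta=\mu/v$ and $\mu\le p$, we get
\[
\frac1T\int_T^{2T}\|f\|_2^2\,dt\le\frac{d(2p\mu+\mu^2)}{vT^2}\le\frac{3dp\mu}{vT^2}.
\]
Finally, $0\le D(t,v)\le\ntr\log(\Id+\Sigma/v)$, so $D(t,v)\to0$ as $v\to\infty$. Integrating \eqref{eq:score} over $v\ge u$ proves the lemma.

\section{Proofs of Theorem~\ref{thm:main}, Corollary~\ref{cor:ray} and Theorem~\ref{thm:orth}}\label{app:main}

\subsection{A Bound for Each Base-Station}

Assume $\G\ne0$, and put $T=\nu u^{-3/2}$. By Lemma~\ref{lem:clt}, for each code there is a $t\in[T,2T]$ such that $D_l=D_l(t,u)$ satisfies
\begin{equation}\label{eq:Dsum}
\sum_lD_l\le\tfrac32uL .
\end{equation}
Fix this $t$ and write $\Sigma_l=\Sigma_l(t)$. Data processing for relative entropy shows that, for independent $N\sim\mathcal N(0,\Theta)$ with $\Theta\succeq u\Id$,
\begin{equation}\label{eq:dp}
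h(S_l+N|W)\ge\ntr\log(\Sigma_l+\Theta)-D_l .
\end{equation}

Define $\Phi_\lambda(s)=0$ for $0\le s\le\lambda$, and
\[
\Phi_\lambda(s)=(1+\lambda)\log(1+s)-\lambda\log s-\log\beta_\lambda\qquad(s>\lambda).
\]
With $\theta_0(s)=(\lambda-s)^+/(1+\lambda)$, substitution shows that for all $s\ge0$,
\[
\Phi_\lambda(s)=(1+\lambda)\log(1+s)-\lambda\log(s+\theta_0(s))-\log(1-\theta_0(s))-\log\beta_\lambda .
\]
Let $\theta=\max\{u,\theta_0\}$, so that $\theta\ge\theta_0$ and $1-\theta\ge(1-\theta_0)(1-u)$. Apply Lemma~\ref{lem:one} with $\Theta=\theta(\Sigma_l)$. Using \eqref{eq:dp} and $h(Y_l|W)\le\ntr\log(\Sigma_l+\Id)$, we obtain, for every $V$,
\begin{equation}\label{eq:psi}
\Psi_l(V)\le\ntr\Phi_\lambda(\Sigma_l)+\log\frac1{1-u}+\lambda D_l .
\end{equation}

We also need
\begin{equation}\label{eq:phiub}
\Phi_\lambda(s)\le\log(1+s/\beta_\lambda).
\end{equation}
This is clear for $s\le\lambda$. For $s>\lambda$, put $b=\frac{s-\lambda}{s(1+\lambda)}$. Then $e^{\Phi_\lambda(s)}=(1+sb)(1-b)^\lambda$, and \eqref{eq:phiub} follows from $b(1-b)^\lambda\le1/\beta_\lambda$.

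\subsection{Proof of Theorem~\ref{thm:main}}

The first term in \eqref{eq:main} is \eqref{eq:zy}. For the second, we may assume $u\le0.18$, since otherwise $4u>\log2$. In this range, convexity gives $-\log(1-eu)\le4u$ and $-\log(1-u)+\frac32u\le4u$.

If $\beta_\alpha>1/u$, then $1/(1+\alpha)<eu$, and \eqref{eq:zy} gives
\[
\Cs-\Rw\le-L\log\Big(1-\frac1{1+\alpha}\Big)\le4uL .
\]

Suppose now that $\beta_\alpha\le1/u$, and take $\lambda=\alpha$. By \eqref{eq:dp}, $h(U_l|W)\ge\ntr\log(\Sigma_l+\Id/u)-D_l$. Combining this with \eqref{eq:psi} and \eqref{eq:phiub} gives
\[
\Psi_l(M_l,U_l)-h(U_l|W)\le-\log\beta_\alpha+\log\frac1{1-u}+(1+\alpha)D_l .
\]
By \eqref{eq:genie} and $t\le2T$,
\[
I(X;W,U)+L\log\frac1u\le\log\Big|\Gamma+\frac{1+2T}u\Id\Big|\le\log|\Id+\Gamma|+F,
\]
where $F$ denotes the sum over $i$ in \eqref{eq:main}. Now \eqref{eq:dec2} and \eqref{eq:Dsum} show that every code satisfies
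\[
\Lag_\alpha\le\log|\Id+\Gamma|-L\log\beta_\alpha+F+4(1+\alpha)uL .
\]
Lemma~\ref{lem:lag} and \eqref{eq:wzlag} give $\Cs-\Rw\le F/(1+\alpha)+4uL$, as required.

\subsection{Proof of Corollary~\ref{cor:ray}}

Since $p_l\le\sqrt L\mu_l$, we have $\nu^2\le L^{-1/2}\sum_{l,k}|g_{lk}|^4$. By Chebyshev's inequality, $\nu\le2PL^{3/4}$ outside an event of probability $O(L^{-2})$. On that event we use \eqref{eq:zy}.

Let $\Gamma_0=\Gamma/P$. Expanding in minors gives, for $x>0$,
\[
\E|x\Id+\Gamma_0|=\sum_{j=0}^L\binom Lj^2(L-j)!\,x^j\le L!\sum_{j\ge0}\frac{(Lx)^j}{(j!)^2}\le L!\,e^{2\sqrt{Lx}} .
\]
By Gram--Schmidt orthogonalization, $|\Gamma_0|$ is a product of Gamma variables with shapes $1,\dots,L$. Hence
\[
\E\log|\Gamma_0|\ge\sum_{j=1}^L(\log j-1/j)\ge\log L!-1-\log L .
\]
Jensen's inequality now yields
\[
\E\sum_i\log(1+xP/s_i)\le2\sqrt{Lx}+1+\log L .
\]
Take $x=(uP)^{-1}+4L^{3/4}u^{-5/2}$. By Theorem~\ref{thm:main}, the expected gap per BS is
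\[
O\Big(u+(uLP)^{-1/2}+L^{-1/8}u^{-5/4}+\frac{1+\log L}L\Big).
\]
Choose $u=\max\{L^{-1/18},(LP)^{-1/3}\}$. If this is at least one, the claim follows from \eqref{eq:zy}.

\subsection{Proof of Theorem~\ref{thm:orth}}

Only the upper bound remains. Put $c=C/L$ and $u=\varepsilon^{1/18}$, so that $\nu\le u^{9/2}P$. By \eqref{eq:zy}, we may assume $u\le0.18$. If $P>u^{-2}$, Theorem~\ref{thm:main} bounds the gap per BS by $4u+u+2u^2\le6u$.

Suppose that $P\le u^{-2}$, so that $T\le u$. Choose an affine function $a_0+a_1s+a_2c'$ that dominates $\bar R(s,c')$ and equals it at $(P,c)$. Since $R\ge0$ on the whole quadrant, all $a_i\ge0$. If $a_2\ge1$, then $\bar R(P,c)\ge c$. If $a_2=0$, letting $c'\to\infty$ gives $\bar R(P,c)\ge\log(1+P)$. In both cases the cut-set bound proves the claim.

Otherwise, write $a_2=\lambda/(1+\lambda)$ with $\lambda>0$. At $c'=(\log(s/\lambda))^+$ we have
\[
\Phi_\lambda(s)=(1+\lambda)R(s,c')-\lambda c'\le(1+\lambda)(a_0+a_1s).
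\]
Also, $\ntr\Sigma_l\le p_l=P$. Thus \eqref{eq:dec1}, \eqref{eq:genie}, \eqref{eq:Dsum} and \eqref{eq:psi} give
\[
\frac{\Lag_\lambda}L\le2T+(1+\lambda)(a_0+a_1P)+\log\frac1{1-u}+\frac32\lambda u .
\]
By Lemma~\ref{lem:lag}, $\Cs/L\le a_0+a_1P+a_2c+6u=\bar R(P,c)+6u$.

\section{Proof of Theorem~\ref{thm:weak}}\label{app:weak}

Fix $u\in(0,1)$. Apply \eqref{eq:dec2} with no side information, and Lemma~\ref{lem:one} with $\Theta=u\Id$. Since $h(Y_l')\le h(Y_l)\le h(U_l)$ and $\lambda\le1$,
\begin{equation}\label{eq:w1}
\Lag_\lambda\le I(X;U)+L\log\frac1u+\sum_l\big[h(Y_l)-h(Y_l')\big]+(1+\lambda)L\log\frac1{1-u}-L\log\beta_\lambda .
\end{equation}

For $k=\pi(l)$, put $Q_k=|g_{lk}|^2$, and let $W_k$ be the Gaussian observation of $X_k$ with $t_k=Q_k/u$. Removing the other users from $Y_l$ can only increase the information about $Z''$. This is the submodularity of the entropy of sums \cite{Mad}, and it gives
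\begin{align*}
h(Y_l)-h(Y_l')=I(Z'';Y_l)&\le h(g_{lk}X_k+Z_l)-h(g_{lk}X_k+Z')\\
&\le\log\frac{1+Q_k}u-I(X_k;W_k).
\end{align*}
The users are independent and $\pi$ is a permutation, so the last terms add up to $I(X;W)$. By \eqref{eq:genie},
\[
I(X;U)-I(X;W)\le I(X;U|W)\le\log\Big|\Id+\mathrm{diag}\Big(\frac{u^2}{u+Q_k}\Big)\G^H\G\Big| .
\]
Put $x=\big((1+Q_+)/(1+s_{\min})\big)^{1/3}$. The first three terms on the right of \eqref{eq:w1} are then at most
\begin{align*}
&\log\Big|\G^H\G+\mathrm{diag}\Big(\frac{u+Q_k}{u^2}\Big)\Big|+\sum_k\log\frac{1+Q_k}{u+Q_k}\\
&\qquad\le\log|\Id+\Gamma|+L\log\Big(1+\frac{x^3}{u^2}\Big)+L\log\Big(1+\frac1{Q_-}\Big).
\end{align*}
Choose $u=x/(1+x)$. Then $1/(1-u)=1+x$, and $1+x^3/u^2=1+x(1+x)^2\le(1+x)^3$. Hence
\[
\Lag_\lambda\le\log|\Id+\Gamma|-L\log\beta_\lambda+(1+\lambda)L\omega .
\]
Lemma~\ref{lem:lag} gives \eqref{eq:weak}. Taking $\lambda=\alpha$ and using \eqref{eq:wzlag} gives the last assertion.

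\section{Proof of Proposition~\ref{prop:lat}}\label{app:lat}

Each user sends a lattice point whose attenuated copy also lies near a lattice point. The averaging over lattices and translates follows \cite{Loe}.

Put $\gamma=\sqrt{Q/P}\le1/4$ and $x_k=\sqrt PX_k$. Let $\mathcal B(a)$ be the closed ball of radius $\sqrt{da}$ about the origin of $\mathbb R^d$; its volume is proportional to $a^n$. Fix a small $\delta>0$.

Siegel's mean value theorem \cite{Sie} states that, for each $V_0>0$, there is a random lattice $\Lambda\subset\mathbb R^d$ of covolume $V_0$ such that every Borel set $\mathcal E$ contains on average $\mathrm{vol}(\mathcal E)/V_0$ nonzero points of $\Lambda$. Take $V_0=\mathrm{vol}\,\mathcal B(2+2\delta)$.

\emph{Codebooks.} Let
\[
\mathcal A=\{(x,v):x\in\mathcal B(P),\ \gamma x-v\in\mathcal B(1)\}.
\]
Draw $J_k=(x_k,v_k)$ uniformly from $\mathcal A$, independently for different $k$ and independently of $\Lambda$. Put $\mathcal C_k=(J_k+\Lambda^2)\cap\mathcal A$. Given $\Lambda$ and the cosets, the $J_k$ are independent and uniform on the $\mathcal C_k$. Integrating over cosets gives
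\[
\Pr\{|\mathcal C_k|\le m\}\le\frac{mV_0^2}{\mathrm{vol}\,\mathcal A}=m\Big(\frac{(2+2\delta)^2}{P}\Big)^n .
\]
Hence $|\mathcal C_k|\ge(P/(2+3\delta)^2)^n$ with probability tending to one.

\emph{Decoding.} Consider a point of a known coset of $\Lambda$, observed with an additive error. Suppose that the error is independent of $\Lambda$ and lies in $\mathcal B(2+\delta)$ with probability tending to one. Then the point can be recovered with probability tending to one, because the expected number of other coset points in the ball of that size around the observation is $((2+\delta)/(2+2\delta))^n$. We use this fact twice.

Let $r_k=\gamma x_k-v_k\in\mathcal B(1)$ and $w_l=x_l+v_{l+1}$. BS $l$ observes $w_l+(r_{l+1}+Z_l)$. The error is independent of $\Lambda$ and lies in $\mathcal B(2+\delta)$ with probability tending to one, so the BS recovers $w_l$.

Next, $w=(\Id+\gamma\Pi)x-\Pi r$, where $\Pi$ is the cyclic shift of the user indices. Each component of $(\Id+\gamma\Pi)^{-1}w$ therefore differs from the corresponding $x_l$ by a vector that is independent of $\Lambda$. By the Neumann series, this vector has norm at most $\sqrt d/(1-\gamma)<\sqrt{2d}$. Thus $w$ determines $x$, and then $v$, with probability tending to one.

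\emph{Backhaul.} Fix $\Lambda$ and cosets for which all $\mathcal C_k$ have the stated size and the total error probability tends to zero. Restrict the estimate $\hat w_l$ of BS $l$ to the at most $|\mathcal C_l||\mathcal C_{l+1}|$ possible values of $w_l$. Fano's inequality shows that $H(J|\hat w)$ and $H(\hat w|J)$ are both $o(H(J))$. Therefore $I(J;\hat w)$ and $H(\hat w)$ both equal $(1+o(1))H(J)$, and
\[
H(J)\ge L\log\frac P{(2+3\delta)^2}.
\]

Now treat one block as a single letter of a discrete memoryless channel from $J$ to $\hat w$. Use i.i.d.\ outer codebooks at the users and Slepian--Wolf coding at the BSs. This achieves any sum rate below $I(J;\hat w)$ with any sum backhaul above $H(\hat w)$.

For $C<L\log(P/4)$, choose $\delta$ small and $n$ large, so that $C<H(\hat w)$. Time-sharing with silence gives
\[
\Cs(C)\ge C\,\frac{I(J;\hat w)}{H(\hat w)}\longrightarrow C .
\]
The endpoint follows by monotonicity, and the converse is the cut-set bound.

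\begin{thebibliography}{99}

\bibitem{ZY} Y. Zhou and W. Yu, ``Optimized backhaul compression for uplink cloud radio access network,'' \emph{IEEE J. Sel. Areas Commun.}, vol. 32, no. 6, 2014. arXiv:1304.7509.

\bibitem{SSSK} A. Sanderovich, S. Shamai, Y. Steinberg, and G. Kramer, ``Communication via decentralized processing,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, no. 7, 2008.

\bibitem{SSPS} A. Sanderovich, O. Somekh, H. V. Poor, and S. Shamai, ``Uplink macro diversity of limited backhaul cellular network,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, no. 8, 2009.

\bibitem{ZXYC} Y. Zhou, Y. Xu, W. Yu, and J. Chen, ``On the optimal fronthaul compression and decoding strategies for uplink cloud radio access networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, no. 12, 2016.

\bibitem{GHK} S. Ganguly, S.-E. Hong, and Y.-H. Kim, ``On the capacity regions of cloud radio access networks with limited orthogonal fronthaul,'' arXiv:1912.04483.

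\bibitem{LZY} L. Zhou and W. Yu, ``Uplink multicell processing with limited backhaul via per-base-station successive interference cancellation,'' arXiv:1208.3024.

\bibitem{AZCS} I. Estella Aguerri, A. Zaidi, G. Caire, and S. Shamai, ``On the capacity of cloud radio access networks with oblivious relaying,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, no. 7, 2019.

\bibitem{NG} B. Nazer and M. Gastpar, ``Compute-and-forward: Harnessing interference through structured codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, no. 10, 2011.

\bibitem{NSGS} B. Nazer, A. Sanderovich, M. Gastpar, and S. Shamai, ``Structured superposition for backhaul constrained cellular uplink,'' in \emph{Proc. IEEE ISIT}, 2009.

\bibitem{WO} X. Wu and A. \"Ozg\"ur, ``Cut-set bound is loose for Gaussian relay networks,'' arXiv:1606.01374.

\bibitem{CO} T. A. Courtade and A. \"Ozg\"ur, ``Approximate capacity of Gaussian relay networks: Is a sublinear gap to the cutset bound plausible?'' in \emph{Proc. IEEE ISIT}, 2015.

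\bibitem{WBO} X. Wu, L. P. Barnes, and A. \"Ozg\"ur, ``\,`The capacity of the relay channel': Solution to Cover's problem in the Gaussian case,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, no. 1, 2019.

\bibitem{EGN} A. El Gamal, A. Gohari, and C. Nair, ``A strengthened cutset upper bound on the capacity of the relay channel and applications,'' arXiv:2101.11139.

\bibitem{WOPS} X. Wu, A. \"Ozg\"ur, M. Peleg, and S. Shamai, ``New upper bounds on the capacity of primitive diamond relay channels,'' in \emph{Proc. IEEE ITW}, 2019.

\bibitem{GLL} D. G\"und\"uz, Y. Liu, and Y. Liu, ``An improved upper bound on the capacity of the primitive diamond relay channel,'' arXiv:2610.12034.

\bibitem{Cou} T. A. Courtade, ``Strengthening the entropy power inequality,'' arXiv:1602.03033. Journal version: ``A strong entropy power inequality,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, no. 4, 2018.

\bibitem{Oza} L. Ozarow, ``On a source-coding problem with two channels and three receivers,'' \emph{Bell Syst. Tech. J.}, vol. 59, no. 10, 1980.

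\bibitem{Eld} R. Eldan, ``Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation,'' \emph{Probab. Theory Relat. Fields}, vol. 176, 2020.

\bibitem{EM} A. El Alaoui and A. Montanari, ``An information-theoretic view of stochastic localization,'' \emph{IEEE Trans. Inf. Theory}, vol. 68, no. 11, 2022.

\bibitem{EMZ} R. Eldan, D. Mikulincer, and A. Zhai, ``The CLT in high dimensions: Quantitative bounds via martingale embedding,'' \emph{Ann. Probab.}, vol. 48, no. 5, 2020.

\bibitem{MYYZ} Z.-M. Ma, L.-Q. Yao, S. Yuan, and H.-Z. Zhang, ``Entropic conditional central limit theorem and Hadamard compression,'' arXiv:2401.11383.

\bibitem{PP} M. Payar\'o and D. P. Palomar, ``Hessian and concavity of mutual information, differential entropy, and entropy power in linear vector Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, no. 8, 2009.

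\bibitem{Mad} M. Madiman, ``On the entropy of sums,'' in \emph{Proc. IEEE ITW}, 2008.

\bibitem{Loe} H.-A. Loeliger, ``Averaging bounds for lattices and linear codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 43, no. 6, 1997.

\bibitem{Sie} C. L. Siegel, ``A mean value theorem in geometry of numbers,'' \emph{Ann. of Math.}, vol. 46, no. 2, 1945.

\end{thebibliography}

\end{document}
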